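\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Uu}{\mathcal{U}}

\title{Packing and covering in planar graphs\\ by layering the Voronoi cells of a sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pilipczuk, van Leeuwen, and Wiese gave quasi-polynomial time approximation
schemes for two problems in planar graphs: packing disjoint connected subgraphs
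of maximum total weight, and covering prescribed vertices by balls of a common
radius and minimum total weight. We give a short proof of both theorems,
including the running time $2^{\poly(1/\eps,\log N)}\cdot n^{\Oh(1)}$ for $N$
subgraphs or balls in an $n$-vertex graph. One separator lemma serves both
problems. To prove it, we sample from an optimum solution, contract the Voronoi
cells of the sample, and cut along breadth-first layers and three paths of a
spanning tree. Apart from textbook facts about planar graphs, the only result we
use without proof is the Sauer--Shelah lemma.
\end{abstract}

\section{Introduction}

In planar graphs, \textsc{Independent Set} and \textsc{Dominating Set} have
approximation schemes based on Baker's technique~\cite{Baker}: cutting the graph
along breadth-first layers does little harm, because each constraint involves
only a few layers. This fails for the distance versions of the two problems,
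where the radius is part of the input and one ball may cross every layer.
Pilipczuk, van Leeuwen, and Wiese~\cite{PLW} nevertheless obtained
quasi-polynomial time approximation schemes (QPTASs) for these versions, by way
of two more general problems.

An \emph{object} in a graph $G$ is a nonempty vertex set inducing a connected
subgraph. A family of objects is \emph{independent} if its members are pairwise
disjoint. Given $G$ and a family $\Dd$ of objects with nonnegative weights $\w$,
\textsc{Maximum Weight Independent Set of Objects} (MWISO) asks for a heaviest
independent subfamily. An instance of \textsc{Minimum Weight Distance Set Cover}
(MWDSC) consists of a graph $G$ with nonnegative edge lengths, a set $\Dd$ of
vertices with nonnegative weights $\w$, a set $\Cc$ of vertices called
\emph{clients}, and a radius $r\geq 0$. A vertex \emph{covers} the clients within
distance $r$ of it, and one asks for a lightest subset of $\Dd$ covering all
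clients. In both problems we write $n=|V(G)|$ and $N=|\Dd|$.

The schemes of~\cite{PLW} follow the recursive approach developed for geometric
problems by Adamaszek, Har-Peled, and Wiese~\cite{AW,HP,AHW} and by Mustafa,
Raman, and Ray~\cite{MRR}. The difficulty lies in finding a balanced separator
that cuts little of the unknown optimum. In~\cite{PLW} this is done with the
Voronoi diagram of a sample, viewed as a cubic plane multigraph. The proof uses
the classification of its branching points by Marx and Pilipczuk~\cite{MP},
sampling estimates for the paths and regions they define, sphere-cut
decompositions, and a separate argument for bridges.

Recently, Bonnet and Chang~\cite{BC} proved a far more general packing theorem,
which includes the QPTAS for MWISO. Their route passes through a separator
theorem for string graphs, multicommodity flows, a Sherali--Adams relaxation, and
the ellipsoid method, and it does not treat covering. For covering, Browne and
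Chang~\cite{BrC} gave a constant-factor approximation in polynomial time, but we
know of no second proof of the QPTAS.

\subparagraph*{Our contribution.}
We give an elementary proof of both main theorems of~\cite{PLW}.

\begin{theorem}\label{thm:pack}
For every $\eps>0$, MWISO on planar graphs can be approximated within a factor of
$1+\eps$ in deterministic time $2^{\poly(1/\eps,\log N)}\cdot n^{\Oh(1)}$.
\end{theorem}

\begin{theorem}\label{thm:cover}
For every $\eps>0$, MWDSC on planar graphs can be approximated within a factor of
$1+\eps$ in deterministic time $2^{\poly(1/\eps,\log N)}\cdot n^{\Oh(1)}$.
\end{theorem}

Both theorems follow by a direct recursion from one statement.

\begin{lemma}[Informal]
After guessing a few members of a solution, one can compute a balanced
bipartition of $V(G)$ that splits the Voronoi cells of the other members only for
an $\eps$-fraction of the weight of the solution.
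\end{lemma}

The idea is that layering does work, provided it is applied to the right graph.
Take a random sample $\Ss$ of the solution, contract each Voronoi cell of $\Ss$ to
a vertex, and layer the resulting planar graph. A typical cell of the solution
meets at most six cells of $\Ss$, because a planar graph has average degree below
six. So grouping the layers into bands of $t$ splits only an $\Oh(1/t)$-fraction
of the solution. At most one band is too large, and it can be cut along $\Oh(t)$
shortest paths leading to the sample. For a large enough sample, \emph{every}
such path meets only a $t^{-2}$-fraction of the solution.

We therefore never construct a Voronoi diagram, and we need no branching points
or sphere-cut decompositions. Moreover, since all the paths are cheap, the
algorithm can choose among them by itself and measure balance by counting objects
or clients. This makes it unnecessary to enumerate curves, to round the weights,
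or to guess heavy objects separately.

The individual ingredients are known. Sampling the optimum in proportion to
weight, and charging the loss to paths leading to the sample, come
from~\cite{HP,PLW}. Combining layers with paths of a spanning tree is the method
of Lipton and Tarjan~\cite{LT}, and the shifting of bands is
Baker's~\cite{Baker}. The graph of contracted Voronoi cells appears, for example,
in~\cite{CPP,BrC,ZCZ}. Lemma~\ref{lem:adjacent} below is essentially
in~\cite{BrC,ZCZ}, and Lemma~\ref{lem:prefixes} adapts the bound of Chepoi,
Estellon, and Vax\`es~\cite{CEV} on the VC-dimension of balls. The average-degree
argument is backwards analysis~\cite{Seidel}. Guessing a small hitting set inside
the optimum and then \emph{computing} a separator is a scheme used by Chudnovsky,
Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT} for graphs without long induced
paths. What we add is the layering of the contracted sample, analysed backwards.

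\subparagraph*{Geometric problems.}
The appendix of~\cite{PLW} derives QPTASs for packing weighted polygons and for
covering points by weighted unit disks or unit squares. These reductions use
Theorems~\ref{thm:pack} and~\ref{thm:cover} as black boxes, so they apply
unchanged.

\section{Proof of the Separator Lemma}\label{sec:sep}

In this section $G$ is a connected $n$-vertex planar graph with positive edge
lengths, and $\Dd$ is a weighted family of at most $N$ objects, where $N\geq 2$.
Fix a linear order on $\Dd$. Every vertex $v$ ranks the objects: we write
$p\prec_v q$ if $\dist(v,p)<\dist(v,q)$, or if these distances are equal and $p$
comes before $q$ in the fixed order.

For an independent family $\Ff\subseteq\Dd$ and $p\in\Ff$, the \emph{Voronoi
cell} $M_\Ff(p)$ is the set of vertices that rank $p$ first among the members
of~$\Ff$. The cells partition $V(G)$, and $p\subseteq M_\Ff(p)$. A partition
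$(A,B)$ of $V(G)$ \emph{splits} a vertex set if the set meets both $A$ and $B$.

\begin{lemma}[Separator Lemma]\label{lem:sep}
Let $X\subseteq V(G)$ with $|X|\geq 2$, let $0<\eps<1$, and put
\[
 t=\lceil 13/\eps\rceil,\qquad k=\lceil t^2\ln(tN^4)\rceil .
\]
In time $N^{\Oh(k)}\cdot n^{\Oh(1)}$ one can compute a list of at most $tN^k$
triples $(\Ss,A,B)$ such that:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A:bal} in each triple, $\Ss\subseteq\Dd$ is independent, and $(A,B)$
is a partition of $V(G)$ with $|A\cap X|\leq\frac23|X|$ and
$|B\cap X|\leq\frac23|X|$;
\item\label{A:cheap} for every nonempty independent $\Ff\subseteq\Dd$, some triple
satisfies $\Ss\subseteq\Ff$ and
\[
 \w\bigl(\{q\in\Ff\setminus\Ss : (A,B)\text{ splits }M_\Ff(q)\}\bigr)
 \leq\eps\,\w(\Ff).
\]
\end{enumerate}
\end{lemma}

We first collect the facts we need about cells and spanning trees. Next we
construct the list, and finally we verify~\ref{A:cheap} by sampling.

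\subsection{Basic toolbox}

\subparagraph*{Cells.}
If a vertex $u$ lies on a shortest path from $v$ to an object $p$, then for every
object $q$,
\begin{equation}\label{eq:mono}
 q\prec_u p\quad\Longrightarrow\quad q\prec_v p .
\end{equation}
Indeed, the triangle inequality gives
$\dist(v,p)-\dist(v,q)\geq\dist(u,p)-\dist(u,q)$, and ties are broken in the same
way at $u$ and at $v$.

Let $\Ss\subseteq\Dd$ be nonempty and independent. By~\eqref{eq:mono}, the cell
$M_\Ss(p)$ contains every shortest path from one of its vertices to $p$, so it is
connected. Contracting each cell to a vertex, and discarding loops and parallel
edges, gives a connected planar graph $H_\Ss$ on the vertex set $\Ss$. It has at
most $3|\Ss|$ edges.

\begin{lemma}\label{lem:adjacent}
If some vertex $v$ ranks $p$ first and $q$ second among the members of $\Ss$, then
$p$ and $q$ are adjacent in $H_\Ss$.
\end{lemma}
\begin{proof}
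Consider a shortest path from $v$ to $q$. By~\eqref{eq:mono}, the only member of
$\Ss$ that a vertex of this path can rank before $q$ is $p$. So the path stays in
$M_\Ss(p)\cup M_\Ss(q)$. It starts in the first cell and ends in the second.
\end{proof}

\subparagraph*{Prefixes.}
A \emph{prefix} of a family $\Ff$ is an initial segment of $(\Ff,\prec_v)$ for
some vertex $v$. A set system \emph{shatters} a set $Y$ if every subset of $Y$ is
the intersection of $Y$ with a member of the system. The Sauer--Shelah
lemma~\cite{Sauer,Shelah} says that a system on $m$ points that shatters no set of
size $d+1$ has at most $\sum_{i=0}^{d}\binom{m}{i}$ members.

\begin{lemma}\label{lem:prefixes}
An independent family $\Ff\subseteq\Dd$ has at most $N^4$ prefixes.
\end{lemma}
\begin{proof}
Suppose the prefixes shatter a five-element family $\Ss\subseteq\Ff$. Then any two
members of $\Ss$ are the first two for some vertex. By Lemma~\ref{lem:adjacent},
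$H_\Ss=K_5$, which is not planar. Hence there are at most
$\sum_{i=0}^4\binom Ni\leq N^4$ prefixes.
\end{proof}

\subparagraph*{Root paths.}
A \emph{root path} in a rooted tree is a path starting at the root. The next lemma
is Thorup's version~\cite{Thorup} of a lemma of Lipton and Tarjan~\cite{LT}. We
recall its proof.

\begin{lemma}\label{lem:paths}
For every rooted spanning tree $T$ of $G$ and every $X\subseteq V(G)$, one can
find in polynomial time a union $P$ of three root paths such that each component
of $G-P$ contains at most $|X|/2$ vertices of $X$.
\end{lemma}
\begin{proof}
We may assume that $n\geq3$ and, by adding edges, that $G$ is a plane
triangulation. The duals of the edges outside $T$ form a spanning tree $T^*$ of
the dual graph. Charge each vertex of $X$ to one incident face. Let $f$ be a
centroid of $T^*$, so that each component of $T^*-f$ has charge at most $|X|/2$,
and let $P$ be the union of the root paths ending at the corners of $f$. Each
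component of $T^*-f$ is attached to $f$ across an edge $e\notin E(T)$, and
consists of the faces on one side of the cycle in $T+e$. The vertices of this
cycle lie in $P$. Hence all faces incident to a given component of $G-P$ belong to
a single component of $T^*-f$.
\end{proof}

\subsection{Balanced partitions}

We construct one triple $(\Ss,A,B)$ for each independent $\Ss\subseteq\Dd$ with
$1\leq|\Ss|\leq k$ and each \emph{shift} $a\in\{0,\ldots,t-1\}$. This gives at most
$tN^k$ triples, each computed in polynomial time. All arbitrary choices below are
made by a fixed rule.

\subparagraph*{Spokes.}
For each $p\in\Ss$ and each $v\in M_\Ss(p)\setminus p$, select the first edge of a
shortest path from $v$ to $p$. Following the selected edges from a vertex
$v\in M_\Ss(p)$ traces a shortest path to $p$, called the \emph{spoke} of $v$; it
has no edges if $v\in p$. Together with a spanning tree of $G[p]$, the selected
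edges in $M_\Ss(p)$ form a spanning tree $T_p$ of this cell. Every path in $T_p$ is
contained in the union of $p$ and the spokes of its two ends.

\subparagraph*{Levels and bands.}
Take a breadth-first search tree of $H_\Ss$, rooted at some $p_0$. The
\emph{level} $\ell(v)$ of a vertex $v\in M_\Ss(p)$ is the depth of $p$ in this
tree. The levels of adjacent vertices of $G$ differ by at most one. A \emph{band}
is a class of vertices with the same value of $\lfloor(\ell(v)+a)/t\rfloor$, so it
consists of at most $t$ levels.

For each edge of the search tree, pick one edge of $G$ joining the two
corresponding cells. These edges and the trees $T_p$ form a spanning tree $T$ of
$G$, which we root at a vertex of $p_0$. A root path of $T$ follows a root path of
the search tree. Thus its vertices on any one level, if there are any, form a path
in a single tree $T_p$.

\subparagraph*{The partition.}
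Let $L$ be a band containing the most vertices of $X$. Let $P$ be given by
Lemma~\ref{lem:paths} for $T$ and $X$, and put $Z=L\cap V(P)$. Partition $V(G)$
into the following \emph{pieces}: the bands other than $L$, the components of
$G[L\setminus Z]$, and the single vertices of $Z$. Every piece contains at most
$|X|/2$ vertices of $X$. For the three kinds of pieces this follows, respectively,
from the choice of $L$, from the choice of $P$, and from $|X|\geq2$.

Put pieces into $A$, in nonincreasing order of their number of vertices of $X$,
until $|A\cap X|\geq|X|/3$. Let $B=V(G)\setminus A$. Either $A$ is a single piece,
or every piece has fewer than $|X|/3$ vertices of $X$. In both cases~\ref{A:bal}
holds.

We shall use two properties of this construction.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B:conn} A connected set that lies in one band and avoids $Z$ is not
split by $(A,B)$, because it lies in one piece.
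\item\label{B:spokes} The set $Z$ is covered by the objects of $\Ss$ and at most
$6t$ spokes, because it is the union of at most $3t$ paths, each in some $T_p$.
\end{enumerate}

\subsection{Sampling: proof of Lemma~\ref{lem:sep}}

It remains to prove~\ref{A:cheap}. Fix $\Ff$ and let $W=\w(\Ff)$. If $W=0$, any
triple with $\Ss\subseteq\Ff$ will do, so assume $W>0$.

Draw $q_0,q_1,\ldots,q_k$ independently from $\Ff$, each equal to $q$ with
probability $\w(q)/W$. Independently, draw the shift $a$ uniformly. Apply the
construction to $\Ss=\{q_1,\ldots,q_k\}$ and $a$. The additional object $q_0$
serves to test the resulting partition: we bound the probability that its cell
$K=M_\Ff(q_0)$ is split.

\begin{claim}\label{cl:bands}
The probability that $q_0\notin\Ss$ and $K$ meets more than one band is at most
$6/t$.
\end{claim}
\begin{proof}
Let $\Ss^+=\{q_0,q_1,\ldots,q_k\}$. Define $\xi_i$ to be the degree of $q_i$ in
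$H_{\Ss^+}$ if $q_i$ occurs exactly once among the $k+1$ draws, and $0$ otherwise.
Then
\[
 \xi_0+\cdots+\xi_k\leq 2|E(H_{\Ss^+})|\leq 6(k+1).
\]
The graph $H_{\Ss^+}$ does not depend on the order of the draws, so all $\xi_i$
have the same distribution. Hence $\mathbb{E}[\xi_0]\leq6$.

Fix draws with $q_0\notin\Ss$. A vertex of $K\cap M_\Ss(p)$ ranks $q_0$ first and
$p$ second among the members of $\Ss^+$. By Lemma~\ref{lem:adjacent}, $K$
therefore meets at most $\xi_0$ cells of $\Ss$, and so at most $\xi_0$ levels.
These levels are consecutive, since $K$ is connected. Two consecutive levels fall
into different bands for exactly one of the $t$ shifts. Thus $K$ meets more than
one band with probability at most $\xi_0/t$ over the choice of $a$. Taking the
expectation over the draws proves the claim.
\end{proof}

\begin{claim}\label{cl:spokes}
The probability that $q_0\notin\Ss$ and $K$ meets $Z$ is at most $7/t$.
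\end{claim}
\begin{proof}
Call a prefix of $\Ff$ \emph{heavy} if its weight exceeds $W/t^2$. By
Lemma~\ref{lem:prefixes}, the probability that $\Ss$ misses some heavy prefix is
at most
\[
 N^4(1-t^{-2})^k\leq N^4e^{-k/t^2}\leq 1/t .
\]
Fix $a$ and $q_1,\ldots,q_k$ such that $\Ss$ meets every heavy prefix. This
determines $Z$, and hence we can fix at most $6t$ spokes as in~\ref{B:spokes}.

Suppose that $q\in\Ff\setminus\Ss$ and $u\in M_\Ff(q)\cap Z$. Every $p\in\Ss$ lies
in its own cell $M_\Ff(p)$, so $u$ is in no object of $\Ss$. Thus $u$ lies on one
of the fixed spokes, say on the spoke of $v\in M_\Ss(p)$. Since $q\prec_u p$,
\eqref{eq:mono} shows that $q$ belongs to the prefix
\[
 \{q'\in\Ff : q'\prec_v p\}.
\]
This prefix depends only on the spoke. It is disjoint from $\Ss$, so it is not
heavy. Consequently, the objects $q\in\Ff\setminus\Ss$ whose cells meet $Z$ weigh
at most $6t\cdot W/t^2$ in total, and $q_0$ is one of them with probability at
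most $6/t$. Adding the $1/t$ from above proves the claim.
\end{proof}

The cell $K$ is connected. By~\ref{B:conn} and the two claims, the probability
that $q_0\notin\Ss$ and $(A,B)$ splits $K$ is at most $13/t\leq\eps$. Hence this
probability is at most $\eps$ conditioned on some outcome of $q_1,\ldots,q_k,a$.
For that outcome, the conditional probability is exactly the weight
in~\ref{A:cheap} divided by $W$. This proves Lemma~\ref{lem:sep}.\qed

\section{A QPTAS for Maximum Weight Independent Set of Objects}\label{sec:pack}

We prove Theorem~\ref{thm:pack}, assuming as we may that $N\geq2$ and $\eps\leq1$.
Add edges between components to make $G$ connected. For each object $p$, attach a
new pendant vertex $x_p$ to a vertex of $p$, and add $x_p$ to this object only.
Give all edges length one. The graph remains planar, and the independent
subfamilies do not change. Put
\[
 h=\lceil\log_{3/2}N\rceil,\qquad \hat\eps=\frac{\eps}{2h}.
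\]

The following procedure takes a subfamily $\Ee\subseteq\Dd$. The algorithm returns
$\mathtt{Pack}(\Dd)$.

\begin{quote}
$\mathtt{Pack}(\Ee)$. If $|\Ee|\leq1$, return $\Ee$. Otherwise apply
Lemma~\ref{lem:sep} to $\Ee$, with $X=\{x_p:p\in\Ee\}$ and accuracy $\hat\eps$. For
each triple $(\Ss,A,B)$, let $\Ee_A$ consist of the objects of $\Ee$ that are
contained in $A$ and disjoint from all members of $\Ss$, and define $\Ee_B$ in the
same way. Return the heaviest of the candidates
$\Ss\cup\mathtt{Pack}(\Ee_A)\cup\mathtt{Pack}(\Ee_B)$.
\end{quote}
Every candidate is independent, because $A$ and $B$ are disjoint.

\subparagraph*{Running time analysis.}
By~\ref{A:bal} we have $|\Ee_A|,|\Ee_B|\leq\frac23|\Ee|$, so the recursion has depth
at most $h$. Each call makes at most $2tN^k$ subcalls, where $t$ and $k$ are the
parameters of Lemma~\ref{lem:sep} for $\hat\eps$. As $h=\Oh(\log N)$ and
$k=\Oh(\eps^{-2}\log^2N\log(N/\eps))$, the total time is
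\begin{equation}\label{eq:time}
 N^{\Oh(kh)}\cdot n^{\Oh(1)}
 =2^{\Oh(\eps^{-2}\log^4N\log(N/\eps))}\cdot n^{\Oh(1)}.
\end{equation}

\subparagraph*{Approximation factor analysis.}
Let $\OPT(\Ee)$ be the largest weight of an independent subfamily of $\Ee$.

\begin{claim}
If $d\geq0$ is an integer and $|\Ee|\leq(3/2)^d$, then $\mathtt{Pack}(\Ee)$ has
weight at least $(1-\hat\eps)^d\,\OPT(\Ee)$.
\end{claim}
\begin{proof}
We use induction on $d$. If $|\Ee|\leq1$, the answer is optimal. Otherwise
$d\geq1$. Take a nonempty optimum $\Ff\subseteq\Ee$ and the triple that
\ref{A:cheap} provides for it. If $q\in\Ff\setminus\Ss$ and $M_\Ff(q)$ is not split,
then $q\in\Ee_A\cup\Ee_B$, because $q\subseteq M_\Ff(q)$ and $\Ff$ is independent.
Therefore
\[
 \w(\Ss)+\OPT(\Ee_A)+\OPT(\Ee_B)\geq(1-\hat\eps)\,\OPT(\Ee).
\]
By induction, the candidate for this triple has weight at least
$(1-\hat\eps)^{d-1}$ times the left-hand side.
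\end{proof}

Since $(1-\hat\eps)^h\geq1-\eps/2\geq1/(1+\eps)$, Theorem~\ref{thm:pack} follows.

\section{A QPTAS for Minimum Weight Distance Set Cover}\label{sec:cover}

We prove Theorem~\ref{thm:cover}. Contract the edges of length zero, keeping only
a lightest vertex of $\Dd$ among those that get merged, and join the components of
$G$ by edges longer than $r$. We may assume that $N\geq2$, that $\eps\leq1$, and
that $\Dd$ covers $\Cc$. Regard the vertices of $\Dd$ as one-vertex objects. Then
every subset of $\Dd$ is independent.

The vertices of $\Dd$ covering a given client form a prefix of $\Dd$, and clients
with the same such prefix impose the same constraint. Keep one client for each
prefix that occurs. By Lemma~\ref{lem:prefixes}, we now have $|\Cc|\leq N^4$. Put
\[
 h=\lceil\log_{3/2}N^4\rceil,\qquad \hat\eps=\frac{\eps}{2h}.
\]

The following procedure takes a set of clients $\Uu\subseteq\Cc$. The algorithm
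returns $\mathtt{Cover}(\Cc)$.

\begin{quote}
$\mathtt{Cover}(\Uu)$. If $|\Uu|\leq1$, return a lightest cover of $\Uu$, which
needs at most one vertex. Otherwise apply Lemma~\ref{lem:sep} to $\Dd$, with
$X=\Uu$ and accuracy $\hat\eps$. For each triple $(\Ss,A,B)$, let $\Uu_A$ consist
of the clients in $\Uu\cap A$ not covered by $\Ss$, and define $\Uu_B$ in the same
way. Return the lightest of the candidates
$\Ss\cup\mathtt{Cover}(\Uu_A)\cup\mathtt{Cover}(\Uu_B)$.
\end{quote}
Every candidate covers $\Uu$, because $A\cup B=V(G)$.

\subparagraph*{Running time analysis.}
By~\ref{A:bal} we have $|\Uu_A|,|\Uu_B|\leq\frac23|\Uu|$. The depth is again at most
$h=\Oh(\log N)$, so the bound~\eqref{eq:time} holds.

\subparagraph*{Approximation factor analysis.}
Let $\OPT(\Uu)$ be the least weight of a subset of $\Dd$ covering $\Uu$.

\begin{claim}
If $d\geq0$ is an integer and $|\Uu|\leq(3/2)^d$, then $\mathtt{Cover}(\Uu)$ has
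weight at most $(1+\hat\eps)^d\,\OPT(\Uu)$.
\end{claim}
\begin{proof}
We use induction on $d$. If $|\Uu|\leq1$, the answer is optimal. Otherwise
$d\geq1$. Take an optimum cover $\Ff$ of $\Uu$ and the triple that \ref{A:cheap}
provides for it. Let $\Ff_A$ be the set of those $q\in\Ff\setminus\Ss$ for which
$M_\Ff(q)$ meets $A$, and define $\Ff_B$ in the same way.

A client $c\in\Uu_A$ lies in some cell $M_\Ff(q)$. As $q$ is a vertex of $\Ff$
nearest to $c$, it covers $c$. In particular $q\notin\Ss$, so $q\in\Ff_A$. Thus
$\Ff_A$ covers $\Uu_A$, and likewise $\Ff_B$ covers $\Uu_B$. The cells of the members
of $\Ff_A\cap\Ff_B$ are split, so
\[
 \w(\Ss)+\OPT(\Uu_A)+\OPT(\Uu_B)
 \leq\w(\Ff)+\w(\Ff_A\cap\Ff_B)
 \leq(1+\hat\eps)\,\OPT(\Uu).
\]
By induction, the candidate for this triple has weight at most
$(1+\hat\eps)^{d-1}$ times the left-hand side.
\end{proof}

Since $(1+\hat\eps)^h\leq e^{\eps/2}\leq1+\eps$, Theorem~\ref{thm:cover} follows.

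\subparagraph*{A remark on the exponent.}
The union bound in Claim~\ref{cl:spokes} was chosen for simplicity. The prefixes
shatter no five-element set, so by the $\eps$-net theorem~\cite{HW} already
$k=\Oh(t^2\log t)$ draws meet all heavy prefixes with probability at least $1-1/t$.
With this $k$, the exponent in~\eqref{eq:time} becomes
$\Oh(\eps^{-2}\log^4N\log(\eps^{-1}\log N))$, which is within the bound given by the
analysis in~\cite{PLW}.

\end{document}
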